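# SPECIFICATION TESTING IN NONLINEAR AND NONSTATIONARY TIME SERIES: A SHARP INFORMATION CONDITION

Claude

*Autonomous unpublished manuscript*

This paper studies the kernel specification test when the regressors are driven by past errors and may be nonstationary. Under order-of-magnitude conditions on the close returns of the regressor, we prove that the test statistic is asymptotically standard normal whenever the information carried from past to future is small relative to the effective number of occupied bandwidth-sized cells. No stationarity, mixing, invariance principle or local time is assumed, and the normalized variance need not converge. The threshold is sharp: just above it, the size can be arbitrarily close to one. We allow for estimated parameters and justify the wild bootstrap. Applications include nonlinear random walks with irregular volatility, autoregressions of any order uniformly up to a unit root, and fractionally integrated regressors uniformly across the stationarity boundary.

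**1. Introduction.** A standard way to check a model for a conditional mean is to ask whether residuals with nearby regressors are correlated. For independent or mixing data, the resulting kernel statistic has a standard normal limit [Zheng (1996), Fan and Li (1999)]. With nonstationary regressors its variance can remain random in the limit. If the regressors also depend on past errors, as in an autoregression, one cannot remove this randomness by conditioning on them.

Progress has been made one class of regressors at a time. Gao, King, Lu and Tjøstheim (2009a) treat the random walk autoregression, and leave open both higher-order autoregressions and a joint test of mean and volatility. Gao et al. (2009b) treat an exogenous random walk. The closest result to ours is that of Wang and Phillips (2012), who cover scalar near-integrated linear processes through a limit theory for self-intersection local time. They require $Th^4\log^2T\to0$, where $T$ is the sample size and $h$ the bandwidth, and describe this restriction as difficult to relax. General martingale theorems in this area likewise start from a weak limit for the conditional variance [Wang (2014, 2026)].

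Other tests have limits that depend on the type of regressor [Wang and Phillips (2016), Dong et al. (2017)]. Robustness to the persistence of a linear process has been obtained for statistics evaluated at finitely many points [Duffy (2020), Duffy and Kasparis (2021)].

These results leave a basic question: what property of a time series makes the kernel test valid? Consider

$$Y_t=g(Z_t)+u_t,\qquad t=1,\dots,T, \tag{1.1}$$

where $Z_t\in R^d$ is known at time $t-1$ and $u_t\in R^q$ is a martingale difference. An autoregression has $Y_t=X_t$ and $Z_t=(X_{t-1},\dots,X_{t-p})$. The null hypothesis is

$$H_0: g=g(\cdot,\theta)\quad\text{for some }\theta. \tag{1.2}$$

We compare two numbers. One is the amount of information $b$ about the past that is needed to generate the future. The other is the effective number $\nu$ of cells of side $h$ occupied by the regressors. For a random walk, $b=O(\log T)$ and $\nu=\sqrt T/h$. Our contributions are the following.

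(i) We prove that the test is asymptotically standard normal if $b=o(\nu)$, provided that the close returns of the regressor are spread over space and time. No limit theory for the regressor is needed.

(ii) We show that the threshold is sharp. If $b/\nu\to\infty$, however slowly, the other conditions can hold while the size is arbitrarily close to one.

(iii) We extend the result to estimated parameters, discontinuous kernels and the wild bootstrap.

(iv) We verify the conditions for nonlinear, unit root and fractional models. This gives the higher-order test sought by Gao et al. (2009a) in the case of one unit root, with size control uniform in that root. For i.i.d. innovations it also relaxes the upper bandwidth restriction of Wang and Phillips (2012) to $h=o(\sqrt T/\log^3T)$.

Several ingredients come from elsewhere. Conditioning on a $\sigma$-field that nearly determines the variance goes back to Hall and Heyde (1980, Theorem 3.4), and is used by Gao et al. (2009a). Bounding a selection bias by mutual information follows Russo and Zou (2020). The resolvent recursion in Lemma A.1 is of the kind used by Lai and Wei (1982). The threshold was suggested by the gap-Hamming problem, in which resolving an inner product of $\nu$ signs on the scale $\sqrt\nu$ takes order $\nu$ bits of communication [Chakrabarti and Regev (2012)].

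Section 2 proves the main theorem and its converse. Section 3 treats residuals, the bootstrap and consistency. Section 4 gives examples and Section 5 concludes. Five lemmas are proved in the Appendix.

**2. Nonparametric specification test.** Everything may depend on $T$, except for $d$, $q$, the kernel $K$ and the constants $c,C>0$. Let $e_0,\dots,e_T$ be independent random elements of standard Borel spaces. Put $\mathcal F_t=\sigma(e_0,\dots,e_t)$ and $E_t=E[\,\cdot\,|\mathcal F_t]$. Initial values and exogenous variables can be placed in $e_0$. We assume that $Z_t$ is $\mathcal F_{t-1}$-measurable and $u_t$ is $\mathcal F_t$-measurable. The symbol $|\cdot|$ denotes the maximum norm on $R^d$ and the Euclidean norm otherwise.

Let $K_{st}=K((Z_s-Z_t)/h)$ for $s\ne t$, and $K_{tt}=0$. With $0/0=0$, define

$$Q_T=\sum_{s<t}K_{st}u_s^\top u_t,\qquad V_T=\sum_{s<t}K_{st}^2(u_s^\top u_t)^2,\qquad L_T=\frac{Q_T}{\sqrt{V_T}}. \tag{2.1}$$

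For a random walk, $L_T$ is the leading term in equation (2.5) of Gao et al. (2009a). Let $n_t$ be the number of $s\le T$ with $|Z_s-Z_t|\le h$, and let $n_t(\delta)$ count those among them with $|s-t|\le\delta T$.

ASSUMPTION 2.1. (i) $E_{t-1}u_t=0$ and $E_{t-1}|u_t|^4\le C$.

(ii) $K$ is even, continuous and not identically zero. It vanishes outside $[-1,1]^d$ and has an integrable Fourier transform.

ASSUMPTION 2.2. There are numbers $\lambda=\lambda_T>0$ such that, with $v=T\lambda$:

(i) $\sum_tE[n_t^2]=O(T\lambda^2)$;

(ii) $\omega(\delta)=\limsup_Tv^{-1}\sum_tE[n_t(\delta)]\to0$ as $\delta\to0$;

(iii) $v/V_T=O_P(1)$.

REMARK 2.1. Thus $\lambda$ is the typical number of neighbors of an observation, and we call $\nu=T/\lambda$ the effective number of cells. Part (ii) says that most close pairs are far apart in time. Since $n_t(\delta)\ge1$, it implies $T=o(v)$. We do not require $h\to0$. Section 3 gives a simple sufficient condition, which also admits the uniform and Gaussian kernels.

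For an integer $k$, let $\tau_j=\lfloor jT/k\rfloor$, $B_j=\{\tau_{j-1}+1,\dots,\tau_j\}$ and $e^{(j)}=(e_t)_{t\in B_j}$. Write $I(\cdot\,;\cdot\,|e_0)$ for conditional mutual information.

DEFINITION 2.1. Let $b=b_T\ge1$. The data have *state complexity* $O(b)$ if, for each fixed $k$, there are integers $0\le\ell=o(T)$, states $W_0,\dots,W_k$ in standard Borel spaces with $W_0$ constant, and proxies $(\widetilde Z_t,\widetilde u_t)$, such that the following hold.

(i) $W_j$ is a function of $(e_0,W_{j-1},e^{(j)})$. For $t\in B_j$, $\widetilde Z_t$ is a function of $e_0$, $W_{j-1}$ and $(e_s:s\in B_j,\ s<t)$, and $\widetilde u_t$ is a function of these variables and $e_t$.

(ii) $I(W_j;e_1,\dots,e_{\tau_j-\ell}\,|\,e_0)=O(b)$ for $1\le j\le k$. The constant may depend on $k$.

(iii) $\sum_tE[1\wedge(|\widetilde Z_t-Z_t|/h+|\widetilde u_t-u_t|)]=o(T)$.

Events $\mathcal E_T$ are *state determined* if, for each $k$, such states can be chosen so that $\mathcal E_T$ differs from an event in $\sigma(e_0,W_1,\dots,W_k)$ by a set of probability $o(1)$.

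REMARK 2.2. For a discrete state, the information in (ii) is at most its entropy. Low complexity does not require correlations to decay. A random walk never forgets its position, but that position is all it remembers.

THEOREM 2.1. *Suppose that Assumptions 2.1 and 2.2 hold and that the data have state complexity $O(b)$ with $b=o(\nu)$. Then $L_T\to_DN(0,1)$. Moreover, for state determined events $\mathcal E_T$ and every $x$,*

$$P(L_T\le x,\ \mathcal E_T)-\Phi(x)P(\mathcal E_T)\to0, \tag{2.2}$$

*where $\Phi$ is the standard normal distribution function.*

PROOF. We show that revealing the states at many dates nearly determines $V_T$, while leaving $Q_T$ nearly a martingale. Write $o_*(1)$ for a quantity whose absolute value vanishes under $\lim_{k\to\infty}\limsup_{T\to\infty}$.

*Step 1: A Hilbert space representation.* After multiplying $K$ by a positive constant, we have $K(z)=\int\cos(\vartheta^\top z)\varsigma(\vartheta)\mu(d\vartheta)$, where $\mu$ is a probability measure and $\varsigma=\pm1$. The map $\varphi(z)=(\cos\vartheta^\top z,\sin\vartheta^\top z)$ into $L^2(\mu;R^2)$ is uniformly continuous, and $\|\varphi(z)\|=1$.

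Partition $R^d$ by a grid of half-open cubes of side $h$, called cells; its position is chosen in Lemma A.3. Write $c\sim c'$ if two cells coincide or touch. Let $\mathcal H$ be the direct sum, over cells, of copies of $R^q\otimes L^2(\mu;R^2)$. Let $\Psi(z):R^q\to\mathcal H$ be the isometry that puts $u\otimes\varphi(z/h)$ in the component of the cell containing $z$.

The operator $(Jx)(c)=\varsigma\sum_{c'\sim c}x(c')$ is self-adjoint, has norm at most $3^d$, and satisfies $\Psi(z)^*J\Psi(z')=K((z-z')/h)I_q$. Put $\Psi_t=\Psi(Z_t)$, $\xi_t=\Psi_tu_t$ and $S_t=\sum_{s\le t}\xi_s$. Then

$$Q_T=\sum_t\langle JS_{t-1},\xi_t\rangle,\qquad V_T=\sum_{s<t}\langle J\xi_s,\xi_t\rangle^2.$$

*Step 2: Passing to truncated proxies.* Fix $k$ and $M\ge1$. Let $\chi$ be the projection of $R^q$ on the ball of radius $M$. For $t\in B_j$, put $\widetilde\Psi_t=\Psi(\widetilde Z_t)$ if $t\le\tau_j-\ell$ and the cell of $\widetilde Z_t$ contains at most $M\lambda$ of the points $\widetilde Z_s$ with $s\in B_j$, $s\le t$. Otherwise put $\widetilde\Psi_t=0$. Define

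$$\widetilde\xi_t=\widetilde\Psi_t\{\chi(\widetilde u_t)-E_{t-1}\chi(\widetilde u_t)\}. \tag{2.3}$$

These are martingale differences, and for $t\in B_j$ they are functions of $(e_0,W_{j-1},e^{(j)})$. The predictable operators $G_t=4M^2\widetilde\Psi_t\widetilde\Psi_t^*$ satisfy

$$\widetilde\xi_t\otimes\widetilde\xi_t\preceq G_t,\qquad\sum_tG_t\preceq\kappa I,\qquad\kappa=4kM^3\lambda. \tag{2.4}$$

From now on take $M=k$. Let $A_j=\sum_{t\le\tau_{j-1}}\widetilde\xi_t$ and $H_j=\sum_{t\in B_j}\widetilde\xi_t$. For $t\in B_j$ put

$$x_t=v^{-1/2}\langle JS_{t-1},\xi_t\rangle,\qquad y_t=v^{-1/2}\langle JA_j,\widetilde\xi_t\rangle.$$

Let $\widetilde V=v^{-1}\sum\langle J\widetilde\xi_s,\widetilde\xi_t\rangle^2$, summed over pairs $s<t$ in different blocks. We have

$$v^{1/2}(x_t-y_t)=\langle J(S_{t-1}-S_{\tau_{j-1}}),\xi_t\rangle+\langle J(S_{\tau_{j-1}}-A_j),\xi_t\rangle+\langle JA_j,\xi_t-\widetilde\xi_t\rangle. \tag{2.5}$$

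Apply Lemma A.2 to the three terms, the first block by block, and then use Lemma A.3. Do the same with the individual products $\langle J\xi_s,\xi_t\rangle$. This gives $\sum_tEx_t^2+EV_T/v\le C$ and

$$\sum_tE(x_t-y_t)^2+E\bigl(\sqrt{V_T/v}-\widetilde V^{1/2}\bigr)^2=o_*(1). \tag{2.6}$$

*Step 3: Revealing the states creates little drift.* Given $e_0$, the joint law of the pairs $(e^{(j)},W_j)$ is

$$\prod_jP(dW_j|e_0,W_{j-1})\,P(de^{(j)}|e_0,W_{j-1},W_j).$$

Hence the $e^{(j)}$ are independent given $\mathcal G_0=\sigma(e_0,W_1,\dots,W_k)$. With $\mathcal G_j=\mathcal G_0\vee\mathcal F_{\tau_j}$, it follows that

$$m_j:=E[H_j|\mathcal G_{j-1}]=E[H_j|e_0,W_{j-1},W_j].$$

Apply Lemma A.1 to $H_j$, with $U=W_j$ and with $\Lambda$ the projection on the span of $m_j$. By Jensen's inequality and (A.2), for fixed $k$,

$$E\|m_j\|^2\le E\langle H_j,\Lambda H_j\rangle=O(\lambda b).$$

The operator $\Gamma_j=E_{\tau_{j-1}}[m_j\otimes m_j]$ is a function of $(e_0,W_{j-1})$, and $E\operatorname{tr}\Gamma_j=O(\lambda b)$. Jensen's inequality, martingale orthogonality and (2.4) give $\Gamma_j\preceq E_{\tau_{j-1}}[H_j\otimes H_j]\preceq\kappa I$. Apply (A.2) again, now to $A_j$, with $U=W_{j-1}$ and $\Lambda=J\Gamma_jJ$. Since $v=\lambda^2\nu$,

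$$E\langle JA_j,m_j\rangle^2=E\langle A_j,J\Gamma_jJA_j\rangle=O(\lambda^2b)=o(v). \tag{2.7}$$

*Step 4: Identifying the quadratic variation.* Apply (A.1) to $A_j$ with

$$U=(W_{j-1},e^{(j)}),\qquad\Lambda=J\Bigl(\sum_{t\in B_j}\widetilde\xi_t\otimes\widetilde\xi_t\Bigr)J.$$

The information is still $O(b)$, because $e^{(j)}$ is independent of $\mathcal F_{\tau_{j-1}}$. Summing over $j$ gives, for fixed $k$ and $0<\epsilon\le1/4$,

$$E\Bigl|\sum_ty_t^2-\widetilde V\Bigr|\le\epsilon E\widetilde V+O\bigl(b/(\epsilon\nu)\bigr). \tag{2.8}$$

The left side therefore tends to zero.

*Step 5: The states nearly determine the variance.* Let $\sigma_*=E[\widetilde V^{1/2}|\mathcal G_0]$. Let $R_j$ be the contribution to $\widetilde V$ of the pairs with one index in $B_j$, so that $\sum_jR_j=2\widetilde V$. Given $\mathcal G_0$, the variable $\widetilde V-R_j$ does not involve $e^{(j)}$. The Efron–Stein inequality, applied conditionally on $\mathcal G_0$, gives

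$$E(\widetilde V^{1/2}-\sigma_*)^2\le\sum_jE\{\widetilde V^{1/2}-(\widetilde V-R_j)^{1/2}\}^2\le E\sum_j\frac{R_j^2}{\widetilde V}\le2E\max_jR_j.$$

In the notation of (A.3), inequality (A.4) and Lemma A.3 show that

$$E\max_jR_j\le\frac Cv\,\mathcal N(\widetilde\xi)^2\Bigl\{\sum_j\mathcal N(\widetilde\xi1_{B_j})^4\Bigr\}^{1/2}=o_*(1). \tag{2.9}$$

Here we used $\sum_j\mathcal N(\widetilde\xi1_{B_j})^4\le8\sum_j\mathcal N(\xi1_{B_j})^4+8\mathcal N(\xi-\widetilde\xi)^4$.

*Step 6: Conclusion.* The variables $d_j=v^{-1/2}\langle JA_j,H_j-m_j\rangle$ are martingale differences for $(\mathcal G_j)$. Let $D_j=\sum_{t\in B_j}x_t$. The $d_j-D_j$ are martingale differences for $(\mathcal F_{\tau_j})$, and $\sum_jE(d_j-D_j)^2=o_*(1)$ by (2.6) and (2.7). Lemma A.4 and (2.6)–(2.9) now show that

$$E\max_jd_j^2,\quad E\Bigl|\sum_jd_j^2-\sigma_*^2\Bigr|,\quad E\Bigl(\sum_jd_j-\frac{Q_T}{\sqrt v}\Bigr)^2,\quad E\bigl(\sigma_*-\sqrt{V_T/v}\bigr)^2$$

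are all $o_*(1)$. Choose $k=k_T\to\infty$ slowly enough that all four tend to zero. Then $1/\sigma_*=O_P(1)$ by Assumption 2.2(iii).

Choose $\epsilon_T\to0$ with $E\max_jd_j^2=o(\epsilon_T^2)$. Since $\sigma_*$ is $\mathcal G_0$-measurable, $d_j'=d_j/(\sigma_*\vee\epsilon_T)$ are martingale differences. They satisfy $E\max_jd_j'^2\to0$ and $\sum_jd_j'^2\to_P1$. These conditions imply $\sum_jd_j'\to_DN(0,1)$ [McLeish (1974), Theorem 2.3]. Hence $L_T\to_DN(0,1)$.

For (2.2), we may assume that $P(\mathcal E_T)$ is bounded away from zero. Taking $k_T$ to grow slowly, we may also assume $\mathcal E_T\in\mathcal G_0$. The martingale property and both conditions then persist under $P(\cdot\,|\mathcal E_T)$. □

A process with more complexity can monitor the test statistic and stop producing close pairs at a favorable time.

THEOREM 2.2. *Let $d=q=1$ and let $K$ satisfy Assumption 2.1(ii). Let $\nu\to\infty$ with $\nu=o(T)$, and fix $z\in R$ and $\epsilon>0$. There is an array with i.i.d. $N(0,1)$ errors that satisfies Assumptions 2.1 and 2.2 with $\lambda=T/\nu$, has state complexity $O(b)$ for every sequence with $b/\nu\to\infty$, and has*

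$$\liminf_TP(L_T>z)\ge1-\epsilon.$$

PROOF. Take $h=1/\nu$ and $e_t=u_t$. Let $e_0=(U_1,\dots,U_T)$ consist of independent uniform variables on $[0,1]$. For $1\le i\le n$, let $T_i=\lfloor2^{i-n}T\rfloor$, and compute $Q^{(i)}$ and $V^{(i)}$ from $(U_t,u_t)_{t\le T_i}$ as in (2.1).

Both $V^{(i)}$ and $\operatorname{var}(Q^{(i)}|e_0)$ have mean $s_i^2\sim\frac12T_i^2h\int K^2$ and variance $O(T^3h^2+T^2h)=o(v^2)$. The operator norm of the kernel matrix is at most a constant times the largest cell count. By third moments, that count is $O_P((T\lambda^2)^{1/3})=o_P(\sqrt v)$. Given $e_0$, each linear combination of the $Q^{(i)}/s_i$ is therefore a centered Gaussian quadratic form with negligible eigenvalues. Hence $(Q^{(i)}/s_i)_{i\le n}$ converges to a centered Gaussian vector with covariances $2^{-|i-j|}$. This is a segment of an ergodic sequence. Fix $n$ so that its maximum exceeds $z+1$ with probability at least $1-\epsilon$.

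Set $Z_t=U_t$ up to the first $T_i$ at which $Q^{(i)}>(z+1)s_i$, and $Z_t=3t$ afterwards. No close pairs are created after stopping, which gives the probability bound. Stopping only reduces neighbor counts, and $V_T\ge V^{(1)}$. Thus Assumption 2.2 holds.

It remains to construct states. Choose integers $m\to\infty$ with $m\log m\le b/\nu$. The dates $\tau_j$ and $T_i$ divide time into at most $k+n$ intervals. For each interval record two things:

- its own quadratic form in $(U_t,u_t)$, rounded to the nearest multiple of $\sqrt v/m$;
- for each bin of a grid of mesh $h/m$, the sum of the $u_t$ with $U_t$ in that bin, rounded to the nearest multiple of $\sqrt\lambda/m$.

Each record is coded by an integer with second moment $O(m^2)$, and so has entropy $O(\log m)$. Let $W_j$ list the records up to $\tau_j$. Its entropy is $O(\nu m\log m)=O(b)$.

Moving each $U_t$ to the left end of its bin changes the cross term between two intervals by $o_P(\sqrt v)$, since $K$ is uniformly continuous. That term then consists of $O(m^2\nu)$ products of bin sums, with bounded coefficients. Rounding changes each product by an amount with second moment $O(\lambda^2/m^3)$. These changes are uncorrelated, because given $e_0$ the bin sums are independent and symmetric. Their total has second moment $O(v/m)$.

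The records up to $T_i$ thus determine $Q^{(i)}$ within $o_P(\sqrt v)$. As the limit law is continuous, they reproduce all the stopping decisions with probability tending to one. Use the reproduced decisions to define $\widetilde Z_t$, and take $\widetilde u_t=u_t$ and $\ell=0$. □

REMARK 2.3. Assumption 2.2(ii) cannot be dropped either. Take random signs as errors, $h=K(0)=1$, $\lambda=\lfloor\sqrt T\rfloor$ and $Z_t=3\lceil t/\lambda\rceil$, and apply the same stopping rule. The running statistic and the current cell sum are integers bounded by $T^2$, so the complexity is $O(\log T)$. The limiting covariances are now $2^{-|i-j|/2}$, and the size is again arbitrarily close to one.

**3. Estimated parameters, bootstrap and asymptotic theory.** We first give a convenient alternative to Assumptions 2.1 and 2.2. It needs only upper bounds on the expected number of returns and on the range of the regressor.

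ASSUMPTION 3.1. (i) There are a fixed integer $p\ge1$, a fixed $\gamma\in(0,1]$ and numbers $a_T>0$ such that, for all $0\le s<s+n\le T$ and Borel sets $A$,

$$\sum_{t=s+p+1}^{s+n}P(Z_t\in A|\mathcal F_s)\le C\,\frac T{a_T}\Bigl(\frac nT\Bigr)^\gamma\operatorname{Leb}(A). \tag{3.1}$$

Also $\lambda:=Th^d/a_T\to\infty$. We again write $v=T\lambda$ and $\nu=T/\lambda=a_T/h^d$.

(ii) For every $\epsilon>0$ there is a nonrandom union $A$ of $O(\nu)$ cubes of side $h$ with $\sum_tP(Z_t\notin A)\le\epsilon T$.

(iii) Assumption 2.1(i) holds and $E_{t-1}|u_t|^2\ge c$. The kernel is even, bounded and square integrable, and $|K|\ge c$ near the origin.

Let $\widehat Q_T,\widehat V_T,\widehat L_T$ be given by (2.1) with the residuals $\widehat u_t=Y_t-g(Z_t,\widehat\theta)$. For a sequence $z=(z_t)$ write $\|z\|^2=\sum_t|z_t|^2$. The next condition is the usual linearization, in which $z_t$ is a normalized gradient.

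ASSUMPTION 3.2. We have $\widehat u_t=u_t-z_t\widehat\beta+r_t$, where the $z_t$ are predictable matrices of fixed size, $\|z\|+|\widehat\beta|=O_P(1)$ and $\|r\|=o_P(1)$. For each $k$ there are $\widetilde z_t$, depending on the same variables as $\widetilde Z_t$, with $\|z-\widetilde z\|=o_P(1)$.

*Bootstrap scheme*: draw independent random signs $\varepsilon_t^*$ and compute $\widehat L_T^*$ from $(Z_t,\varepsilon_t^*\widehat u_t)$. Let $l_\alpha^*$ be its $1-\alpha$ quantile given the data. Reject $H_0$ when $\widehat L_T>l_\alpha^*$.

THEOREM 3.1. *Suppose that either Assumptions 2.1 and 2.2 hold or Assumption 3.1 holds.*

(i) *If the state complexity is $O(b)$ with $b=o(\nu)$ and Assumption 3.2 holds, then the conclusions of Theorem 2.1 hold for $\widehat L_T$, and $P(\widehat L_T>l_\alpha^*)\to\alpha$ for $0<\alpha<1$.*

(ii) *Suppose instead that $\widehat u_t=u_t+\Delta_t$, where $\max_t|\Delta_t|=O_P(1)$ and*

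$$\frac{\sum_{s<t}K_{st}\Delta_s^\top\Delta_t}{\sqrt v\,(1+\|\Delta\|)}\to_P\infty. \tag{3.2}$$

*Then $P(\widehat L_T>l_\alpha^*)\to1$.*

If $|\Delta_t|\le\rho$ and the numerator in (3.2) is of order $\rho^2v$, then (3.2) holds when $\lambda\rho^2\to\infty$. By (2.2), the size is also unaffected when the bandwidth is selected, by a state determined rule, from finitely many admissible sequences.

PROOF. Write $\Delta_t=\widehat u_t-u_t$, $\eta_t=\sum_{s<t}K_{st}u_s$ and $\eta_t^+=\sum_{s>t}K_{st}u_s$. Then

$$\widehat Q_T=Q_T+\sum_t\Delta_t^\top(\eta_t+\eta_t^+)+\sum_{s<t}K_{st}\Delta_s^\top\Delta_t. \tag{3.3}$$

Under either set of assumptions,

$$EQ_T^2+E\|\eta\|^2+E\|\eta^+\|^2+E\sum_{s<t}K_{st}^2(1+|u_s|^2)(1+|u_t|^2)\le Cv. \tag{3.4}$$

Under Assumption 3.1 this is Lemma A.5. Otherwise, the last sum is at most $C\{\alpha(\Psi)+\alpha(\xi)\}$ in the notation of (A.3), and Lemma A.3 applies. Since $\eta_t=\Psi_t^*JS_{t-1}$, Lemmas A.2 and A.3 bound $E\|\eta\|^2$. The other two bounds follow by martingale orthogonality.

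For (ii), (3.3) and (3.4) give $\widehat Q_T/\sqrt v\to_P\infty$ and $\widehat V_T=O_P(v)$. Chebyshev's inequality gives $l_\alpha^*\le\alpha^{-1/2}$, which proves the claim.

For (i), first suppose that Assumptions 2.1 and 2.2 hold. If $N_c$ is the number of $Z_t$ in cell $c$, then

$$\max_tn_t\le3^d\max_cN_c\le3^d\Bigl(\sum_tn_t^2\Bigr)^{1/3}=O_P(\lambda\nu^{1/3})=o_P(\sqrt v).$$

As $\|\Delta\|=O_P(1)$, the last term in (3.3) is $o_P(\sqrt v)$. By (3.4), so is the contribution of $r$ to the middle term. We may now treat $z_t$ one column at a time. The sum $\sum_tz_t^\top\eta_t^+=\sum_su_s^\top\sum_{t<s}K_{st}z_t$ is a martingale transform with conditional variance at most $C\|z\|^2\max_tn_t^2=o_P(v)$. It is $o_P(\sqrt v)$ by Lenglart's inequality.

For $t\in B_j$ let $\widetilde\eta_t=\widetilde\Psi_t^*JA_j$. Use (2.5) with $\Psi_ta$ and $\widetilde\Psi_ta$ in the second arguments, where $a$ is a basis vector. This gives $E\|\eta-\widetilde\eta\|^2/v=o_*(1)$. It is therefore enough to bound, for fixed $k$,

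$$\sum_{t\in B_j}\widetilde z_t^\top\widetilde\eta_t=\langle A_j,Jf_j\rangle,\qquad f_j=\sum_{t\in B_j}\widetilde\Psi_t\widetilde z_t.$$

Here $\|f_j\|^2\le\kappa\|\widetilde z\|^2$. Apply (A.2) with $U=(W_{j-1},e^{(j)})$ and with $\Lambda$ the projection on the span of $Jf_j$. This gives $\langle A_j,Jf_j\rangle=O_P(\lambda\sqrt b)=o_P(\sqrt v)$. Hence $\widehat Q_T-Q_T=o_P(\sqrt v)$.

Let $\mathbf A=(K_{st}u_s^\top u_t)$ and $\widehat{\mathbf A}=(K_{st}\widehat u_s^\top\widehat u_t)$. In Frobenius norm,

$$\|\widehat{\mathbf A}-\mathbf A\|_F^2\le C\|\Delta\|^2\alpha(\xi)^{1/2}+C\|\Delta\|^4=O_P(\sqrt v)=o_P(v).$$

Thus $\widehat V_T/V_T\to_P1$ and $\widehat L_T-L_T\to_P0$.

For the bootstrap, take the array $\xi^M$ from the proof of Lemma A.4. The matrix $(\langle J\xi_s^M,\xi_t^M\rangle1_{s\ne t})$ has absolute row sums $O(\lambda)=o(\sqrt v)$. By Lemmas A.2 and A.3, its expected squared Frobenius distance from $\mathbf A$ is at most $CM^{-1/2}v+o(v)$. Hence $\|\widehat{\mathbf A}\|_{\rm op}/\|\widehat{\mathbf A}\|_F\to_P0$. A standardized quadratic form in independent signs, with zero diagonal, is asymptotically normal when this ratio tends to zero [de Jong (1987), Theorem 5.2]. So $l_\alpha^*\to_P\Phi^{-1}(1-\alpha)$.

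Finally, suppose that Assumption 3.1 holds. By Lemma A.5, what we have proved applies to every even $K^\circ\in C_c^\infty$ with $K^\circ(0)\ne0$, after rescaling the bandwidth by a constant. Since $|K|$ dominates one such kernel, $v/\widehat V_T=O_P(1)$.

Choose $K^\circ$ so that $D=K-K^\circ$ has $\|D\|_2\le\epsilon$. Apply (3.3) and (A.8) to $D$, bounding the last term of (3.3) by the Frobenius norm and using $|\widehat u_t|^2\le2|u_t|^2+2\|\Delta\|^2$. Both $\widehat Q_T(D)/\sqrt v$ and $\widehat V_T(D)/v$ then vanish in probability as $T\to\infty$ and then $\epsilon\to0$. The bootstrap numerator for $D$ has conditional variance $\widehat V_T(D)$. All conclusions therefore pass from $K^\circ$ to $K$. □

**4. Examples of application.** In this section $K$ is as in Assumption 3.1(iii). The $\varepsilon_t$ are i.i.d. with mean zero, variance one, finite fourth moment and a fixed bounded density $f$.

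We use the following consequence of Theorem 1.1 of Rudelson and Vershynin (2015). If $\mathbf B$ is a $p\times n$ matrix of rank $p$, then $\mathbf B(\varepsilon_1,\dots,\varepsilon_n)^\top$ has a density bounded by

$$(C\|f\|_\infty)^p\det(\mathbf B\mathbf B^\top)^{-1/2}. \tag{4.1}$$

EXAMPLE 4.1 (Nonlinear autoregression). With zero initial values, let

$$X_t=g_t(Z_t)+u_t,\qquad u_t=\sigma_t(Z_t)\varepsilon_t,\qquad Z_t=(X_{t-1},\dots,X_{t-p}). \tag{4.2}$$

The functions $g_t$ and $\sigma_t$ need only be measurable, with $c\le\sigma_t\le C$.

Take $W_j=Z_{\tau_j+1}$ and $\ell=p$, and let the data be their own proxies. Given $\mathcal F_{\tau_j-p}$, the density of $W_j$ is at most $(\|f\|_\infty/c)^p$. Mutual information is at most the expected Kullback–Leibler divergence of this conditional law from any fixed law. Choosing a product of Cauchy laws shows that the complexity is $O(b)$ with

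$$b=1+\max_tE\log(1+|X_t|). \tag{4.3}$$

Thus every model (4.2) with polynomially bounded means $E|X_t|$ has complexity $O(\log T)$. At a further cost of $O(\log T)$, the states can include sample second moments recorded to polynomial precision. If $\log T=o(\nu)$, (2.2) then applies to a Dickey–Fuller pretest computed from them.

COROLLARY 4.1. *In model (4.2), with residuals satisfying Assumption 3.2, the conclusions of Theorem 3.1(i) hold in each of the following cases.*

(a) *$\max_tE\log(1+|X_t|)=O(1)$, $h\to0$ and $Th^p\to\infty$.*

(b) *$p=1$ and $0<f(x)\le C/(1+x^2)$. For a fixed $R\ge1$, $g_t(x)=x$ when $|x|>R$ and $|g_t(x)|\le R$ otherwise. Also $Th^2\to\infty$ and $h=o(\sqrt T/\log T)$.*

Case (b) includes threshold unit root models, with volatility that may vary arbitrarily within its bounds.

PROOF. In case (a), the density bound and tightness give Assumption 3.1 with $a_T=\gamma=1$. By (4.3), $b=O(1)$.

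In case (b), fix $x\ge R$. Then $(g_t(y)-x)_+=(y-x)_+$ for all $y$. Hence $(X_t-x)_+$ is a submartingale, and

$$E_t(X_{t+1}-x)_+^2\le(X_t-x)_+^2+C. \tag{4.4}$$

The function $(m,\sigma)\mapsto E(m+\sigma\varepsilon_1)_+-m_+$ is continuous and positive for $\sigma>0$. So the submartingale has drift at least $c$ whenever $|X_t-x|\le2R$. Using (4.4) at the level $x\vee X_s$, we get

$$c\sum_{t=s}^{s+n-1}P(|X_t-x|\le2R\,|\mathcal F_s)\le E_s(X_{s+n}-x)_+-(X_s-x)_+\le E_s\bigl(X_{s+n}-(x\vee X_s)\bigr)_+\le C\sqrt n.$$

The reflected argument covers $x\le-R$. Every unit interval therefore has at most $C\sqrt n$ expected visits in $n$ steps. The density of $X_{t+1}$ at $z$, given $\mathcal F_t$, is at most $C/\{1+(z-X_t)^2\}$. Summing over unit intervals gives (3.1) with $a_T=\sqrt T$ and $\gamma=1/2$. Finally, (4.4) and its reflection give $EX_t^2\le CT$. This yields Assumption 3.1(ii) and $b=O(\log T)$. □

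EXAMPLE 4.2 (Linearity of an autoregression of order $p$). The null model is $X_t=\sum_{i=1}^p\theta_iX_{t-i}+\varepsilon_t$, with zero initial values. Fix $c_0>0$. Let $\Theta$ be the set of $\theta$ for which

$$1-\sum_i\theta_iz^i=(1-\rho z)\phi(z),$$

where $-1\le\rho\le1$ and the polynomial $\phi$ has no zero in $|z|<1+c_0$.

COROLLARY 4.2. *Use least squares residuals. If $h\to0$ and $\sqrt Th^p\to\infty$, then*

$$\sup_{\theta\in\Theta}\sup_x|P_\theta(\widehat L_T\le x)-\Phi(x)|\to0,\qquad\sup_{\theta\in\Theta}|P_\theta(\widehat L_T>l_\alpha^*)-\alpha|\to0.$$

PROOF. It suffices to consider an arbitrary sequence in $\Theta$. The coefficients of $\phi$ and $1/\phi$ have uniformly bounded absolute sums. So the moving average coefficients $\psi_i$ of $X_t$ are bounded, and $\sum_{i<n}\psi_i^2\asymp\sum_{i<n}\rho^{2i}$. Put $a_T^2=\sum_{i<T}\rho^{2i}$, so that $1\le a_T\le\sqrt T$.

Given $\mathcal F_s$, the random part of $Z_t$ is $\mathbf B(\varepsilon_{s+1},\dots,\varepsilon_{t-1})^\top$. Let $n=t-s-1\ge p$. The last $p$ columns of $\mathbf B$ have bounded entries and determinant $\pm1$, so $\mathbf B\mathbf B^\top\succeq cI$. Its largest eigenvalue is at least $\sum_{i<n}\psi_i^2\ge c(n/T)a_T^2$. By (4.1), the conditional density of $Z_t$ is at most $Ca_T^{-1}(T/n)^{1/2}$. This gives (3.1) with $\gamma=1/2$.

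The vector

$$w_t=(X_{t-1}-\rho X_{t-2},\dots,X_{t-p+1}-\rho X_{t-p},\ X_{t-p}/a_T)^\top$$

has bounded second moments. The values of $Z_t$ for which $|w_t|\le C$ form a set whose $h$-neighborhood has volume $O(a_T)$. This gives Assumption 3.1(ii). By (4.3), $b=O(1+\log a_T)=o(a_T/h^p)$.

Assumption 3.2 holds with $z_t=\widetilde z_t=w_t^\top/\sqrt T$, once we know that $T^{-1}\sum_tw_tw_t^\top$ has an inverse that is $O_P(1)$. Its trace is $O_P(1)$. By the Cauchy–Binet formula its determinant is

$$T^{-p}\sum_{t_1<\dots<t_p}\det(w_{t_1},\dots,w_{t_p})^2.$$

At least $cT^p$ of these tuples have $t_1$ and all successive gaps at least $T/(2p)$. For such a tuple, $(w_{t_1},\dots,w_{t_p})$ is tight and has a bounded joint density. Its determinant therefore lies in $[-\epsilon,\epsilon]$ with a probability that vanishes uniformly as $\epsilon\to0$. By Markov's inequality, with high probability at least half of these determinants exceed $\epsilon$ in absolute value. This gives the required lower bound. □

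EXAMPLE 4.3 (Fractional and near-integrated regressors). Let $e_t=(\varepsilon_t,u_t)$ be i.i.d., with arbitrary dependence between the two components. Assume $Eu_t=0$ and $0<Eu_t^4<\infty$. Let

$$Z_{t+1}=\mu_t+\sum_{s=1}^t\psi_{t-s}\varepsilon_s,\qquad\psi_0=1,\qquad a_n^2=\sum_{i<n}\psi_i^2,$$

where $\mu_t$ is $\mathcal F_0$-measurable and $E\mu_t^2\le Ca_T^2$. Put $m=\lceil T/\sqrt{\log T}\rceil$.

COROLLARY 4.3. *Suppose that $a_n\ge c(n/T)^{1-\gamma}a_T$ for $1\le n\le T$ and a fixed $\gamma\in(0,1]$. Suppose also that*

$$\sum_{i=m}^T|\psi_i-F_T(i)|^2=o(h^2)$$

*for functions $F_T$ that are analytic and bounded by $T^C$ on the disc $|z-T|<T-1$. If $Th/a_T\to\infty$ and $h\log^3T/a_T\to0$, then the conclusions of Theorem 3.1(i) hold for residuals satisfying Assumption 3.2. These include least squares residuals under the null $g(z)=\theta_0+\theta_1z$.*

PROOF. Assumption 3.1 follows from (4.1) and $EZ_t^2\le Ca_T^2$. We show that the complexity is $O(\log^3T)$.

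We may take $F_T$ real on the real axis. Expand it in powers of $(T-z)/(T-1)$; the coefficients are bounded by $T^C$. Truncation at degree $r=\lceil C'\log^{3/2}T\rceil$ gives an error of at most $T^{-3}$ on $[m,T]$, if $C'$ is large. Let $W_j$ list the sums

$$\sum_{s\in B_i}\{s/(T-1)\}^l\varepsilon_s,\qquad i\le j,\quad0\le l\le r,$$

rounded to multiples of $4^{-r}$. Each has entropy $O(r)$, so $W_j$ has entropy $O(r^2)=O(\log^3T)$.

Consider $t\in B_j$ with $t>\tau_{j-1}+m$. For $s\le\tau_{j-1}$, replace $\psi_{t-1-s}$ by the Taylor polynomial. By the binomial theorem, the contribution of these $s$ to $Z_t$ becomes a linear combination of the unrounded sums. Its coefficients have absolute sum $O(T^C2^r)$. Substituting the rounded sums defines $\widetilde Z_t$. Since $Th\to\infty$, we have $E(\widetilde Z_t-Z_t)^2=o(h^2)$ uniformly in these $t$. At the remaining $o(T)$ dates take $\widetilde Z_t=0$. Take $\widetilde u_t=u_t$ and $\ell=0$.

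For least squares, use $z_t=T^{-1/2}(1,Z_t/a_T)$ and define $\widetilde z_t$ in the same way from $\widetilde Z_t$. The Gram determinant is $(Ta_T)^{-2}\sum_{s<t}(Z_s-Z_t)^2$. It is bounded below in probability as in Corollary 4.2. □

For fractional integration of order $\delta$, we have exactly $\psi_i=F_T(i)$ for $i\ge2$, where

$$F_T(z)=\frac{\Gamma(z+\delta)}{\Gamma(\delta)\Gamma(z+1)}.$$

Stirling's formula gives the polynomial bound. Fix $1\le\bar\delta<3/2$, and let bars denote the quantities for $\bar\delta$. If $-1/2\le\delta\le\bar\delta$, then $|\psi_i|/\bar\psi_i$ is nonincreasing. Hence $a_n/a_T\ge\bar a_n/\bar a_T\ge c(n/T)^{\bar\delta-1/2}$. The test therefore has correct asymptotic size *uniformly over* $\delta\in[-1/2,\bar\delta]$, provided that $h\log^3T\to0$ and $T^{3/2-\bar\delta}h\to\infty$.

The regressors of Wang and Phillips (2012) have $\psi_i=\sum_{l\le i}\rho^{i-l}\phi_l$, where $\rho=1+O(1/T)$, $\sum_l\phi_l\ne0$ and $\sum_ll^{1+\epsilon}|\phi_l|<\infty$. With $\phi_0=1$ we have $a_n^2\asymp n$. The choice $F_T(z)=\rho^z\sum_{l\le T}\rho^{-l}\phi_l$ gives a squared error of $O(m^{-1-2\epsilon})=o(1/T)$. So it suffices that $Th^2\to\infty$ and $h=o(\sqrt T/\log^3T)$. Their assumptions on the errors are more general than the i.i.d. structure of this example.

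**5. Conclusion and extensions.** We have shown that, when close returns are spread over space and time, the validity of the kernel test follows from the single comparison $b=o(\nu)$. No larger order of complexity can be allowed in general.

The proof of Theorem 2.1 also covers sums of finitely many statistics with different regressors, errors, kernels and bandwidths. Suppose that component $i$ satisfies Assumptions 2.1 and 2.2(i)–(ii), with orders $v_i$ and $\nu_i$, and that common states exist with $b=o(\min_i\nu_i)$. Put

$$\mathsf H_{st}=\sum_iv_i^{-1/2}K_{st}^{(i)}u_s^{(i)\top}u_t^{(i)},$$

and assume that $1/\sum_{s<t}\mathsf H_{st}^2=O_P(1)$. Apply the proof to the direct sum of the arrays $v_i^{-1/4}\xi^{(i)}$. Lemmas A.2–A.4 hold with $v=1$, and (2.4) holds with $\kappa=O(\max_i\nu_i^{-1/2})$, so that $\kappa^2b\to0$. Hence $\sum_{s<t}\mathsf H_{st}/(\sum_{s<t}\mathsf H_{st}^2)^{1/2}\to_DN(0,1)$. This covers additive kernels with any fixed number of integrated regressors. With components $u_t$ and $u_t^2-\sigma^2$ and eighth moments, it gives the null law of a joint mean and volatility statistic of the form proposed by Gao et al. (2009a).

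Some questions remain. Assumption 2.2(ii) excludes designs whose close pairs are mostly close in time. Examples are a random walk with drift, an $I(2)$ series, and several stochastic trends inside one product kernel. Remark 2.3 shows that such designs need more than a complexity bound. We have also not determined the optimal local power or the bandwidth that attains it.

## APPENDIX

LEMMA A.1. *Let $\zeta_t$, $r<t\le n$, be martingale differences in a separable Hilbert space. Suppose that $\zeta_t\otimes\zeta_t\preceq G_t$, where the $G_t$ are predictable and $\sum_tG_t\preceq\kappa I$. Let $I(U;e_1,\dots,e_n|e_0)\le b$, and let $\Lambda=\Lambda(U,e_0,\dots,e_r)$ satisfy $0\preceq\Lambda\preceq\kappa'I$. Put $S=\sum_t\zeta_t$ and $\Sigma=\sum_t\langle\zeta_t,\Lambda\zeta_t\rangle$. Then, for $0<\epsilon\le1/4$,*

$$E|\langle S,\Lambda S\rangle-\Sigma|\le\epsilon E\Sigma+8\kappa\kappa'(b+1)/\epsilon, \tag{A.1}$$

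$$E\langle S,\Lambda S\rangle\le2\kappa E\operatorname{tr}\Lambda+32\kappa\kappa'(b+1). \tag{A.2}$$

PROOF. By scaling, assume $\kappa=\kappa'=1$. First give $U$ a fixed value, so that $\Lambda$ is $\mathcal F_r$-measurable. Replace $\zeta_t$ by $\Lambda^{1/2}\zeta_t$ and $G_t$ by $\Lambda^{1/2}G_t\Lambda^{1/2}$, keeping the same names. Let $S_t$ be the partial sums. For $\theta=\pm\epsilon$ define the predictable operators $R_t=(I+\theta\sum_{s\le t}G_s)^{-1}$, which have norm at most $4/3$. Applying the resolvent identity twice gives

$$\theta(R_{t-1}-R_t)=\theta^2R_t(G_t+\theta G_tR_{t-1}G_t)R_t\succeq\tfrac23\theta^2R_tG_tR_t.$$

With $a_t=\frac23\theta R_tS_{t-1}$, it follows that

$$\frac\theta3\bigl\{\langle S_t,R_tS_t\rangle-\langle S_{t-1},R_{t-1}S_{t-1}\rangle-\langle\zeta_t,R_t\zeta_t\rangle\bigr\}\le\langle a_t,\zeta_t\rangle-\tfrac12\langle a_t,G_ta_t\rangle.$$

Since $\langle a_t,\zeta_t\rangle^2\le\langle a_t,G_ta_t\rangle$, Hoeffding's lemma shows that the exponential of the right side has conditional mean at most one. Therefore

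$$N_\theta=\Bigl[\frac\theta3\Bigl\{\langle S_n,R_nS_n\rangle-\sum_t\langle\zeta_t,R_t\zeta_t\rangle\Bigr\}\Bigr]_+$$

satisfies $E[e^{N_\theta}|e_0]\le2$ for every fixed value of $U$.

Now restore the random $U$. Let $P_0$ be the law that has the same conditional marginals given $e_0$, but makes $U$ and $(e_1,\dots,e_n)$ conditionally independent. The Donsker–Varadhan inequality gives $EN_\theta\le b+\log E_{P_0}e^{N_\theta}\le b+1$.

For $\theta=\epsilon$ we have $(1+\epsilon)^{-1}I\preceq R_t\preceq I$. For $\theta=-\epsilon$ we have $I\preceq R_t\preceq(1-\epsilon)^{-1}I$. Hence

$$(1-\epsilon)(\Sigma-3N_{-\epsilon}/\epsilon)\le\|S_n\|^2\le(1+\epsilon)(\Sigma+3N_\epsilon/\epsilon),$$

which proves (A.1). For (A.2), take $\epsilon=1/4$ and note that $\Sigma\le\kappa\operatorname{tr}\Lambda$. □

For an array $\zeta=(\zeta_t)$ of vectors in $\mathcal H$, or of operators from $R^q$ to $\mathcal H$, define

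$$\alpha(\zeta)=\sum_c\Bigl(\sum_t\|\zeta_t(c)\|^2\Bigr)^2,\qquad\mathcal N(\zeta)=\{E\alpha(\zeta)\}^{1/4}. \tag{A.3}$$

The functional $\mathcal N$ is a norm.

LEMMA A.2. *Let $\zeta,\zeta'$ be arrays in $\mathcal H$, where each $\zeta_t'$ has a bounded number of nonzero components. Then*

$$\sum_{s,t}\langle J\zeta_s,\zeta_t'\rangle^2\le C\{\alpha(\zeta)\alpha(\zeta')\}^{1/2}. \tag{A.4}$$

*If the $\zeta_t$ are martingale differences, then also*

$$\sum_tE\max_n\Bigl\langle J\sum_{s\le n}\zeta_s,\zeta_t'\Bigr\rangle^2\le C\mathcal N(\zeta)^2\mathcal N(\zeta')^2.$$

PROOF. For every $x\in\mathcal H$, we have $\langle Jx,\zeta_t'\rangle^2\le C\sum_{c\sim c'}\|x(c)\|^2\|\zeta_t'(c')\|^2$. Summation and the Cauchy–Schwarz inequality give (A.4). The second claim follows in the same way from Burkholder's inequality in Hilbert space, which gives

$$\sum_cE\max_n\Bigl\|\sum_{s\le n}\zeta_s(c)\Bigr\|^4\le C\mathcal N(\zeta)^4.\qquad\square \tag{A.5}$$

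LEMMA A.3. *Under Assumptions 2.1 and 2.2 and parts (i) and (iii) of Definition 2.1, the grid can be placed so that, for fixed $k$ and $M$,*

$$\mathcal N(\xi)^4\le Cv,\qquad\sum_j\mathcal N(\xi1_{B_j})^4\le C\omega(1/k)v+o(v),\qquad\mathcal N(\xi-\widetilde\xi)^4\le Cv/M+o(v). \tag{A.6}$$

*The same bounds hold with $\Psi,\widetilde\Psi$ in place of $\xi,\widetilde\xi$. The constant $C$ does not depend on $k$ or $M$.*

PROOF. Let $N_c$ be the number of $Z_t$ in cell $c$. For any grid, $\alpha(\Psi)=\sum_cN_c^2\le\sum_tn_t$, $\sum_cN_c^3\le\sum_tn_t^2$ and $\sum_j\alpha(\Psi1_{B_j})\le\sum_tn_t(1/k)$. This gives the first two bounds for $\Psi$.

Call $t$ *bad* if it is among the last $\ell$ dates of its block, or if $Z_t$ and $\widetilde Z_t$ lie in different cells. A uniformly shifted grid separates these two points with probability at most $1\wedge(d|Z_t-\widetilde Z_t|/h)$. So for some deterministic shift the number $N_{\rm bad}$ of bad dates has mean $o(T)$.

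Let $\iota_t=1$ if $t$ is not bad and $\widetilde\Psi_t\ne0$, and let $\iota_t=0$ otherwise. Write

$$\Psi_t-\widetilde\Psi_t=(1-\iota_t)\Psi_t+(\iota_t\Psi_t-\widetilde\Psi_t).$$

For the second array, the sum of squares in any one cell is at most $4kM\lambda$. Its sum of squares over all cells has mean $o(T)$, by Definition 2.1(iii) and the uniform continuity of $\varphi$. So its $\mathcal N^4$ is $o(v)$.

The first array has $\alpha=\sum_cN_c'^2$, where $N_c'$ counts the $t$ with $Z_t\in c$ and $\iota_t=0$. Cells with $N_c>M\lambda/2$ contribute at most $2\sum_cN_c^3/(M\lambda)$, which has mean at most $Cv/M$. Consider any other cell. If $N_c'$ counts a date that is not bad, then $c$ contains more than $M\lambda$ proxies. More than $M\lambda/2\ge N_c'$ of these belong to bad dates. Hence the $N_c'$ of these other cells sum to at most $2N_{\rm bad}$, and their squares sum to at most $M\lambda N_{\rm bad}$. This proves the third bound for $\Psi$.

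Next let $\Pi_t$ be predictable operators with at most two nonzero components, each of norm at most two. Let $w_t$ be adapted, with $E_{t-1}|w_t|^2\le\sigma^2$ and $E|w_t|^4\le C$. Split $|w_t|^2$ into its conditional mean and a martingale difference. For any set $B$ of dates this gives

$$\mathcal N(\Pi w1_B)^4\le2\sigma^4\mathcal N(\Pi1_B)^4+C|B|. \tag{A.7}$$

As $T=o(v)$, the first two bounds for $\xi$ follow.

Finally, let $\bar u_t=\chi(u_t)-E_{t-1}\chi(u_t)$, and define $\check u_t$ in the same way from $\widetilde u_t$. Then

$$\xi_t-\widetilde\xi_t=\Psi_t(u_t-\bar u_t)+(\Psi_t-\widetilde\Psi_t)\bar u_t+\widetilde\Psi_t(\bar u_t-\check u_t).$$

Apply (A.7) to the first two terms, noting that $E_{t-1}|u_t-\bar u_t|^2\le C/M^2$. For the third, the sum of squares in any one cell is $O(\lambda)$. The total has mean at most $\sum_tE(2M\wedge|u_t-\widetilde u_t|)^2=o(T)$. So its $\mathcal N^4$ is $o(v)$. □

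LEMMA A.4. *In the notation of the proof of Theorem 2.1,*

$$E\max_jD_j^2+E\Bigl|\sum_jD_j^2-\sum_tx_t^2\Bigr|=o_*(1).$$

PROOF. Let $\xi^M$ be the array (2.3) built with one block, $\ell=0$, and the data as their own proxies. Define $x_t^M$ and $D_j^M$ from $\xi^M$ as $x_t$ and $D_j$ are defined from $\xi$. Lemmas A.2 and A.3 give

$$\sum_jE(D_j-D_j^M)^2=\sum_tE(x_t-x_t^M)^2\le CM^{-1/2}+o(1).$$

Each cell carries at most $M\lambda$ nonzero $\xi_t^M$, each of norm at most $2M$. By (A.5), $\sum_tE(x_t^M)^4\le C_M\lambda/v=C_M/T$. The Burkholder and Cauchy–Schwarz inequalities now give

$$\sum_jE(D_j^M)^4\le C\sum_jE\Bigl\{\sum_{t\in B_j}(x_t^M)^2\Bigr\}^2\le C_M/k.$$

The variables $(D_j^M)^2-\sum_{t\in B_j}(x_t^M)^2$ are martingale differences in $j$. The quantity in the lemma is therefore at most $C_Mk^{-1/2}+CM^{-1/4}+o(1)$. Let $T$, $k$ and $M$ tend to infinity in that order. □

LEMMA A.5. *Assumption 3.1 implies Assumption 2.2. Moreover, for any fixed, even, bounded $D\in L^2(R^d)$, the left side of (3.4), with $D$ in place of $K$, is at most*

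$$C\|D\|_2^2\,v+o(v), \tag{A.8}$$

*where $C$ does not depend on $D$.*

PROOF. By (3.1), given $\mathcal F_s$, the expected number of visits to an $\mathcal F_s$-measurable cube of side $4h$ during $[s,s+\delta T]$ is at most $p+1+C\delta^\gamma\lambda$. This gives Assumption 2.2(ii). The sum $\sum_tn_t^2$ is at most six times the number of triples $r\le s\le t$ with $Z_s$ and $Z_t$ within $2h$ of $Z_r$. Applying the same bound twice gives Assumption 2.2(i).

Cover the set $A$ of Assumption 3.1(ii) by $O(\nu)$ disjoint cubes, small enough that $|K_{st}|\ge c$ for distinct dates in the same cube. Within a cube, $\sum_{s,t}(u_s^\top u_t)^2\ge q^{-1}(\sum_t|u_t|^2)^2$. By the Cauchy–Schwarz inequality,

$$V_T\ge\frac{c_\epsilon}\nu\Bigl(\sum_t|u_t|^21\{Z_t\in A\}\Bigr)^2-C\sum_t|u_t|^4.$$

The inner sum is at least $c\,\#\{t:Z_t\in A\}-O_P(\sqrt T)$. The count is at least $T/2$ with probability at least $1-2\epsilon$. Since $T^2/\nu=v$ and $T=o(v)$, Assumption 2.2(iii) follows.

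For (A.8), pairs with $t-s\le p$ contribute $O(T)=o(v)$ and may be discarded. The last term of (3.4) is bounded by conditioning on $\mathcal F_{t-1}$, then on $\mathcal F_s$, and using (3.1). By martingale orthogonality, $E\|\eta^+\|^2$ is at most a constant times that term, and $EQ_T^2\le CE\|\eta\|^2$. It remains to bound $E\|\eta\|^2$.

Use the binary expansion of $t-p-1$ to partition $\{1,\dots,t-p-1\}$ into dyadic intervals, at most one of each length. An interval $\mathcal I=(r-2^l,r]$ is used only when $r+p<t\le r+p+2^l$. Condition on $\mathcal F_r$ and sum over these $t$. By (3.1) and martingale orthogonality,

$$\sum_tE\Bigl|\sum_{s\in\mathcal I}D\Bigl(\frac{Z_s-Z_t}h\Bigr)u_s\Bigr|^2\le\frac{CT}{a_T}\Bigl(\frac{2^l}T\Bigr)^\gamma\int E\Bigl|\sum_{s\in\mathcal I}D\Bigl(\frac{Z_s-z}h\Bigr)u_s\Bigr|^2dz\le C\lambda2^l\Bigl(\frac{2^l}T\Bigr)^\gamma\|D\|_2^2.$$

There are at most $T/2^l$ intervals of length $2^l$. Minkowski's inequality over $l$ completes the proof, since $\sum_{2^l\le T}(2^l/T)^{\gamma/2}\le C$. □
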